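# Correlation functions of non-SUSY operators at arbitrary coupling in a matrix model for type IIA superstrings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuroki and Sugino obtained the genus expansion of one-point functions of non-supersymmetric operators in a supersymmetric double-well matrix model, proposed as a definition of two-dimensional type IIA superstring theory. Their series is not Borel summable. We compute the correlation functions themselves, for any number of insertions and any value of the coupling. After an explicit mixing with supersymmetric operators, and removal of a coupling-independent term from the two-point functions, all of them are proved to converge in the double scaling limit. Their generating function is a Fredholm determinant of an Airy kernel on three rays. For one-point functions it gives a lateral Borel sum of the genus expansion plus a convergent sum over instantons, in which the Borel ambiguity cancels exactly. For multi-point functions it gives the expansion to all genera in terms of intersection numbers.

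## 1 Introduction

If supersymmetry in a string theory is broken by effects invisible in perturbation theory, amplitudes have to be known beyond their genus expansion. Low-dimensional strings with a matrix model description are among the few cases where this can be attempted.

Kuroki and Sugino proposed that a supersymmetric double-well matrix model describes two-dimensional type IIA superstrings on a Ramond-Ramond background [1, 2]. Instantons break its supersymmetry [3], and its double scaled partition function is the Tracy–Widom distribution [4]. The Ramond-Ramond vertex operators correspond to

$$\frac1N\,\mathrm{tr}\,\phi^{2k+1}\qquad(k=0,1,2,\dots),\tag{1.1}$$

which are not protected by supersymmetry. In [5], the leading nonanalytic part of their one-point functions was computed at every genus, together with a planar instanton correction. In [6], the Borel ambiguity of that series was shown to cancel against the one-instanton sector at the leading and next-to-leading orders. Kuroki [7] obtained two-point functions at every genus and checked the cancellation at the leading order. These works take the double scaling limit term by term at weak coupling, and they discard less singular terms, some of which grow with $N$.

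In this paper we take the limit of the full correlation functions in the filling fraction $(1,0)$. There are three results.

1. All correlation functions of the renormalized operators (1.1) have a double scaling limit, at every value of the coupling and on both sides of the critical point. They are generated by the single determinant (4.8).
2. The one-point functions are given exactly by (5.6). This formula contains the series of [5], cancels its ambiguity to all orders, and includes every instanton number in a convergent sum.
3. The weak coupling expansion of the exact $K$-point function is (6.8), for every $K\ge2$ and to all genera.

The main tool is the finite-$N$ identity (3.11), which to our knowledge is new. It is a Hermitian matrix analogue of the Geronimo–Case–Borodin–Okounkov formula for Toeplitz determinants [8, 9], and our proof uses Jacobi's theorem on minors as in [10]. Its contour is the lens of Riemann–Hilbert analysis [11]. Three rays with reciprocal weights also occur in the Riemann–Hilbert problem of Bertola and Cafasso for the Kontsevich integral [12]. The local eigenvalue statistics near a wall at the soft edge are known [13, 14], as are determinantal formulas for resolvents [15, 16]. The limits of (1.1) do not follow directly from these, because the sum of $\lambda^{2k+1}$ over the scaled eigenvalues diverges.

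Section 2 recalls the model, and section 3 derives the finite-$N$ identity. In section 4 we construct the operator mixing and take the double scaling limit. Sections 5 and 6 treat one-point and multi-point functions, and section 7 discusses what remains open. Two appendices contain estimates.

## 2 Review of the supersymmetric matrix model

The action is

$$S=N\,\mathrm{tr}\Big[\tfrac12B^2+iB(\phi^2-\mu^2)+\bar\psi(\phi\psi+\psi\phi)\Big],\tag{2.1}$$

with $N\times N$ Hermitian matrices $B,\phi$ and Grassmann odd matrices $\psi,\bar\psi$. In the filling fraction $(1,0)$ all eigenvalues $\lambda_i$ of $\phi$ are positive. In the variables $y_i=\lambda_i^2$, expectation values in this sector are [3, 5]

$$Z_{(1,0)}\langle\mathcal O\rangle=\mathbb E\Big[\mathcal O\prod_{i=1}^N\mathbf 1_{y_i>0}\Big].\tag{2.2}$$

Here $\mathbb E$ is the normalized average over $\mathbb R^N$ with density proportional to $\prod_{i<l}(y_i-y_l)^2\prod_iw_0(y_i)$, and $w_0(y)=e^{-\frac N2(y-\mu^2)^2}$.

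The double scaling limit is

$$N\to\infty\quad\text{with}\quad s=N^{2/3}(\mu^2-2)\ \text{fixed}.\tag{2.3}$$

For $s>0$ the string coupling is proportional to $s^{-3/2}$, but we allow any real $s$. In this limit [4, 17]

$$Z_{(1,0)}\to F(s)=\det(1-\mathcal K_0)>0,\tag{2.4}$$

where $\mathcal K_0$ is the Airy kernel on $L^2(s,\infty)$. It is a positive operator of norm less than one.

Below, $C$ denotes constants independent of $N$. Subscripts $\pm$ on functions denote boundary values from the upper and lower half-planes. Powers and logarithms are principal unless stated otherwise.

## 3 Correlation functions at finite $N$

The divergences of (1.1) come from the bulk of the eigenvalues. In this section we trade the bulk for a complex contour on which the integrand is exponentially small except near two points.

### 3.1 Conjugate function and kernel

Let $f$ be a real polynomial in $\sqrt y$. Fix an interval $I=[a,4]$ with $0\le a\le1$, which need not be the support of the eigenvalues. Put $J=\mathbb R\setminus I$ and $R(z)=\sqrt{(z-a)(z-4)}$, with cut $I$ and $R\sim z$ at infinity. We call

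$$\theta(z)=\frac{R(z)}\pi\int_I\frac{f(z)-f(y)}{z-y}\,\frac{dy}{|R(y)|}\tag{3.1}$$

the conjugate of $f$ on $I$. Since $\frac1\pi\int_I\frac{dy}{(z-y)|R(y)|}=1/R(z)$, it has the following properties.

1. $\theta_++\theta_-=0$ on $I$.
2. $f-\theta$ extends to a bounded holomorphic function on $\mathbb C\setminus I$.
3. $\theta=O(\delta^{1/3})$ as the distance $\delta$ from an end point of $I$ tends to zero.

Properties 1 and 2 determine $\theta$, because the difference of two solutions, divided by $R$, is entire and vanishes at infinity. We write $f-\theta=\bar f+2G$, where $\bar f$ is a constant and $G(\infty)=0$. On $I$ we set $g=i\theta_+$, which is real.

Let $\Sigma_\pm$ consist of the two slanted sides of the equilateral triangle with base $I$ in the upper or lower half-plane. Both are oriented from $a$ to $4$, and $\Sigma=\Sigma_+\cup\Sigma_-$.

Let $P_n$ be the orthonormal polynomials for $w_0$ on $\mathbb R$, with positive leading coefficients, and let $q_n(z)=\frac1{2\pi i}\int\frac{P_n(y)w_0(y)}{y-z}dy$. Define $\chi_n=P_n\sqrt{w_0}$ on the real axis and $\chi_n=q_n/\sqrt{w_0}$ off it, where $\sqrt{w_0(z)}=e^{-N(z-\mu^2)^2/4}$. The kernel

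$$\mathsf K(z,z')=\frac{\chi_N(z)\chi_{N-1}(z')-\chi_{N-1}(z)\chi_N(z')}{z-z'}\tag{3.2}$$

is the Christoffel–Darboux kernel when both arguments are real. For a contour $X$ and a function $\gamma$ on it, we write

$$\det(1-\gamma\mathsf K)_X=\sum_{n\ge0}\frac{(-1)^n}{n!}\int_{X^n}\det\big[\mathsf K(z_i,z_l)\big]_{i,l=1}^n\prod_{i=1}^n\gamma(z_i)\,dz_i.\tag{3.3}$$

All such series used below converge absolutely, by the estimate in section 4.1.

On $J$, let $\gamma$ be any bounded real function with $\gamma\le1$. On $\Sigma$, set $\gamma=e^{-\theta}-1$. We shall compute $\mathbb E\prod_i\Omega(y_i)$ for

$$\Omega=e^f\ \text{ on }I,\qquad\Omega=(1-\gamma)\,e^{\bar f+2G}\ \text{ on }J.\tag{3.4}$$

### 3.2 Factorization

A constant in $f$ only gives an overall factor, so we first assume $\bar f=0$. Let $w=w_0$ on $I$ and $w=(1-\gamma)w_0$ on $J$. The function $H=G_++G_-$ is bounded on $\mathbb R$, equals $f$ on $I$, and satisfies $\Omega w_0=e^Hw$.

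We work in $L^2(w\,dy)$, and transposes refer to the bilinear form $(u,\tilde u)=\int u\tilde u\,w\,dy$. Let $\Pi$ be the orthogonal projection onto polynomials of degree less than $N$, and let $\Pi^\perp=1-\Pi$. Andréief's identity gives

$$\mathbb E\prod_i\Omega(y_i)=\det(1-\gamma\mathsf K)_J\,\det(\Pi e^H\Pi).\tag{3.5}$$

Determinants of compressed operators are always taken on the range of the projection.

Put $r_z(y)=\frac1{2\pi i(y-z)}$ and $\mathcal Cu(z)=(r_z,u)$. The function $\mathcal Cu$ lies in the Hardy space $H^2$ of each half-plane, and its jump across $\mathbb R$ is $wu$. For real $t$ define

$$V_tu=w^{-1}\big(e^{tG_+}\mathcal C_+u-e^{tG_-}\mathcal C_-u\big)\ \text{ on }I,\qquad V_tu=e^{tG}u\ \text{ on }J.\tag{3.6}$$

This operator is bounded, since $w$ is bounded on $\mathbb R$ and bounded below on $I$. A pair of Hardy functions is determined by its jump, so $\mathcal CV_tu=e^{tG}\mathcal Cu$. It follows that $V_{t+t'}=V_{t'}V_t$.

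The expansion of $\mathcal Cu$ at $z=i\infty$ generates the moments $(y^n,u)$. Since $e^{tG}=1+O(1/z)$, comparison of the expansions shows that $V_t^Ty^n$ is a monic polynomial of degree $n$. Thus $V_t^T$ preserves the range of $\Pi$ and has determinant one there.

Write $U=\mathcal Cu$ and $\tilde U=\mathcal C\tilde u$. On $I$ we have $G_\pm-G_\mp=-\theta_\pm$, and hence

$$w^2e^{-t'H}(V_{t'}u)(V_{t'}\tilde u)=w^2u\tilde u+\sum_\pm\big(e^{-t'\theta_\pm}-1\big)U_\pm\tilde U_\pm .$$

On $J$ the same equation holds without the sum. We multiply by $e^{-tH}/w$, integrate, and move the two terms of the sum from $I$ to $\Sigma_\pm$. This is allowed because $U\tilde U$ lies in the Hardy space $H^1$, while the other factors are holomorphic in the triangles and continuous up to their boundaries. The result is

$$V_{t'}^T\,e^{-(t+t')H}\,V_{t'}=e^{-tH}+T_{t,t'},\qquad T_{t,t'}=\int_\Sigma\frac{e^{-t'\theta(z)}-1}{w_0(z)\,e^{tf(z)}}\;r_z\otimes r_z\,dz.\tag{3.7}$$

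The operator $T_{t,t'}$ is of trace class, by property 3 and $\|r_z\|^2\le\mathrm{const}/|\mathrm{Im}\,z|$.

Set $\mathcal B_t=V_t^Te^{-tH}V_t=1+T_{0,t}$. Its inverse is $V_{-t}\,e^{tH}\,V_{-t}^T$. Therefore

$$\det(\Pi e^H\Pi)=\det(\Pi\mathcal B_1^{-1}\Pi)=\frac{\det(\Pi^\perp\mathcal B_1\Pi^\perp)}{\det\mathcal B_1}.\tag{3.8}$$

The second equality is Jacobi's theorem. It follows by taking determinants in $\mathcal B_1^{-1}(\Pi+\mathcal B_1\Pi^\perp)=\mathcal B_1^{-1}\Pi+\Pi^\perp$.

### 3.3 Computation of the two determinants

Equation (3.7) gives $\mathcal B_{t+t'}=\mathcal B_tV_t^{-1}(1+e^{tH}T_{t,t'})V_t$. Differentiating the determinant at $t'=0$, we find

$$\partial_t\ln\det\mathcal B_t=-\frac1{2\pi i}\int_\Sigma\frac{\theta}{w_0e^{tf}}\,(\mathcal Ce^{tH})'\,dz .$$

In either triangle, $(\mathcal Ce^{tH})'=O(1/\delta)$ near the end points. To see this, move the part $I$ of its defining integral to the opposite half of $\Sigma$. By property 3 we may therefore collapse $\Sigma$ onto $I$, where the jump of $(\mathcal Ce^{tH})'$ is $(w_0e^{tf})'$. Hence

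$$\partial_t\ln\det\mathcal B_t=\frac1{2\pi}\int_Ig(y)\,\big[tf'(y)-N(y-\mu^2)\big]\,dy,\qquad\det\mathcal B_0=1.\tag{3.9}$$

The numerator of (3.8) has the Fredholm expansion

$$\sum_{n\ge0}\frac1{n!}\int_{\Sigma^n}\det\big[(r_{z_i},\Pi^\perp r_{z_l})\big]\prod_i\frac{\gamma(z_i)}{w_0(z_i)}\,dz_i .$$

Here $r_z$ may be replaced by $\tilde r_z=r_z-\sum_{n<N}q_n(z)P_n$. The Christoffel–Darboux formula gives

$$(y-z)\,\tilde r_z(y)=q_N(z)P_{N-1}(y)-q_{N-1}(z)P_N(y).$$

From this relation, and from its integral against $r_{z'}w_0$, we obtain

$$\sqrt{w_0(y)}\,\tilde r_z(y)=-\sqrt{w_0(z)}\,\mathsf K(z,y),\qquad\int\tilde r_z\tilde r_{z'}w_0\,dy=-\sqrt{w_0(z)}\sqrt{w_0(z')}\,\mathsf K(z,z').$$

For $n,l<N$ we then have $(P_n,P_l)=\delta_{nl}-\int_J\gamma\chi_n\chi_l$ and $(P_n,\tilde r_z)=\sqrt{w_0(z)}\int_J\gamma\chi_n\mathsf K(\cdot,z)$. Inverting the Gram matrix gives

$$-\frac{(r_z,\Pi^\perp r_{z'})}{\sqrt{w_0(z)}\sqrt{w_0(z')}}=\big[\mathsf K+\mathsf K(1-\gamma\mathsf K)^{-1}\gamma\mathsf K\big](z,z'),\tag{3.10}$$

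where the products and the inverse are taken on $L^2(J)$.

The right-hand side is a Schur complement. By Fredholm's formula for minors, its $n\times n$ determinant multiplied by $\det(1-\gamma\mathsf K)_J$ equals the series (3.3) on $J$ with the fixed points $z_1,\dots,z_n$ adjoined to every determinant. The first factor in (3.5) and the numerator of (3.8) therefore combine into the series (3.3) on $\Sigma\cup J$.

### 3.4 Final result

Restoring $\bar f$, we have proved

$$\mathbb E\prod_{i=1}^N\Omega(y_i)=e^{\mathsf m(f)+\frac12\mathsf v(f)}\,\det(1-\gamma\mathsf K)_{\Sigma\cup J},\tag{3.11}$$

$$\mathsf m(f)=N\bar f+\frac N{2\pi}\int_Ig(y)\,(y-\mu^2)\,dy,\qquad\mathsf v(f)=-\frac1{2\pi}\int_Ig(y)f'(y)\,dy .$$

For $I=[0,4]$ and $f(2+2\cos\varphi)=\bar f+2\sum_{n\ge1}\hat f_n\cos n\varphi$, one finds $g=-2\sum\hat f_n\sin n\varphi$ and $\mathsf v(f)=\sum n\hat f_n^2$. This is the usual planar two-point function at $\mu^2=2$.

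Comparing (3.4) with (2.2), the left-hand side of (3.11) becomes $Z_{(1,0)}\langle e^{\mathrm{tr}f(\phi^2)}\rangle$ for the choice

$$\gamma=1\ \text{ on }(-\infty,0),\qquad\gamma=1-e^{\theta}\ \text{ on }J\cap(0,\infty),\qquad\gamma=e^{-\theta}-1\ \text{ on }\Sigma.\tag{3.12}$$

We take $f=\sum_kj_kf_k$ with finitely many sources $j_k$, and read the identity as an equality of Taylor coefficients at $j=0$. Since $\theta$ is unbounded on $J$, we first set $\gamma=0$ above a cutoff. After differentiating in $j$, the cutoff is removed by dominated convergence.

For polynomial $f$ we may also take $\gamma=1-e^\theta$ on all of $J$. This gives the Gaussian model without the wall at $y=0$, which is needed in section 6.

## 4 Double scaling limit

### 4.1 Limit of the determinant

Let $a=N^{-2/3}\sigma$ with fixed $\sigma\ge0$, and put $\zeta=N^{2/3}z$ and $\xi=s-\zeta$. Three branches of $\Sigma\cup J$ meet at each end of $I$. Those at the left end tend to $\sigma+L$, where

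$$L=L_0\cup L_+\cup L_-,\qquad L_0=(-\infty,0),\qquad L_\pm=e^{\pm i\pi/3}(0,\infty).$$

All three rays are oriented from left to right. In appendix A we show that on these branches $N^{-2/3}\mathsf K$ converges pointwise to

$$\mathcal K(\zeta,\zeta')=\frac{A(\xi)A'(\xi')-A'(\xi)A(\xi')}{\xi-\xi'},\qquad A(\xi)=\begin{cases}\mathrm{Ai}(\xi)&(\zeta\ \text{real}),\\ \mp\omega^{\pm1}\mathrm{Ai}(\omega^{\pm1}\xi)&(\pm\mathrm{Im}\,\zeta>0),\end{cases}\tag{4.1}$$

with $\omega=e^{2\pi i/3}$. The restriction of $\mathcal K$ to $L_0$ is $\mathcal K_0$.

Let $r$ be $N^{2/3}$ times the distance from $z$ to the nearer end of $I$. Appendix A also gives, on all of $\Sigma\cup J$,

$$N^{-2/3}|\mathsf K(z,z')|\le C\beta(z)\beta(z'),\qquad\beta=r^{-5/8}e^{-r/4}\ \text{ on }\Sigma,\qquad\beta=r^{-3/8}e^{-r/4}\ \text{ on }J.\tag{4.2}$$

Suppose that the conjugate $\theta_k$ of each $f_k$ satisfies two conditions wherever it enters $\gamma$:

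- **(A)** $|\theta_k|\le Cr^{1/3}(1+r)^C$.
- **(B)** At fixed $r$, $\theta_k$ converges on the left branches and tends to zero on the right branches.

By (A), every Taylor coefficient of $\gamma$, multiplied by $\beta^2$, is bounded by an integrable function of $r$ that does not depend on $N$. Hadamard's inequality then bounds a coefficient of order $K$ in the $n$-th term of (3.3) by $n^Kn^{n/2}C^n/n!$. This is summable, so dominated convergence applies. By (B), each Taylor coefficient of $\det(1-\gamma\mathsf K)_{\Sigma\cup J}$ converges to that of $\det(1-\gamma\mathcal K)_{\sigma+L}$, formed with the limiting $\gamma$.

### 4.2 Operator mixing

It remains to add even operators to (1.1) so that (A) and (B) hold. Take $I=[0,4]$, put $\eta=\sqrt{1-z/4}$, and define

$$b_k(z)=\sum_{n=0}^k\frac{\eta^{2n}}{2n+1}+\kappa_k\,\eta^{2k+2},\qquad\kappa_k=\frac13\ln N+\ln4-\sum_{n=0}^k\frac1{2n+1},$$

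$$E_k(z)=\frac{z^k}\pi\Big[2\sqrt{-z}\ \mathrm{arcsinh}\frac2{\sqrt{-z}}+R(z)\,b_k(z)\Big].\tag{4.3}$$

The function $E_k$ is holomorphic off $I$. Let $m_k$ be its polynomial part at infinity. It has degree at most $2k+2$, and its coefficients are linear in $\ln N$ and independent of $\mu^2$. The renormalized operators are

$$\widehat\Phi_k=\mathrm{tr}f_k(\phi^2)-\mathsf m(f_k),\qquad f_k(y)=N^{\frac{2k+1}3}\big[y^{k+\frac12}-m_k(y)\big].\tag{4.4}$$

Thus $\widehat\Phi_k$ is (1.1) multiplied by the factor $N^{\frac23(k+2)}$ of [5], plus even operators and a constant linear in $\mu^2$. For example, with $\epsilon=\mu^2-2$,

$$\widehat\Phi_0=N^{\frac13}\,\mathrm{tr}\Big[\phi-\frac{\phi^2}\pi-\frac{34+5\epsilon}{15\pi}+\frac{\kappa_0}{4\pi}\big(\phi^4-6\phi^2+7+2\epsilon\big)\Big].\tag{4.5}$$

For $\pm\mathrm{Im}\,z>0$ we have $\sqrt{-z}=\mp i\sqrt z$ and $R=\pm2i\sqrt z\,\eta$. It follows that

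$$\theta_k\equiv N^{\frac{2k+1}3}\big[z^{k+\frac12}-E_k\big]=\pm\frac{2i}\pi\,\zeta^{k+\frac12}\Big[\ln\frac{2(1+\eta)}{\sqrt z}-\eta\,b_k\Big].\tag{4.6}$$

This function has properties 1 and 2, so it is the conjugate of $f_k$.

On the left half of $\Sigma$, the choice of $\kappa_k$ makes the last bracket equal to $-\frac12\ln\zeta+O(|z|\ln N)$. On the right branches, the logarithm is $\mathrm{artanh}\,\eta$, and $\eta b_k$ cancels its Taylor series through order $\eta^{2k+1}$. The bracket there is $O(|\eta|^{2k+3}\ln N)$, which gives

$$|\theta_k|\le C\,N^{-2/3}\ln N\ \,r^{k+\frac32}(1+r)^{k+\frac12}.$$

Conditions (A) and (B) therefore hold, and the limit of $\theta_k$ on $L_\pm$ is

$$\vartheta_k(\zeta)=\mp\frac i\pi\,\zeta^{k+\frac12}\ln\zeta.\tag{4.7}$$

### 4.3 Generating function

Write $\mathsf v(\sum_kj_kf_k)=\sum_{k,l}\mathsf v_{kl}\,j_kj_l$ with $\mathsf v_{kl}$ symmetric. These constants are the planar two-point functions at the critical point. They depend on $N$ but not on $s$.

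Combining (3.11) with sections 4.1 and 4.2, we obtain our main result. *For every real $s$, and for each Taylor coefficient in the sources,*

$$\boxed{\ \lim_{N\to\infty}e^{-\frac12\sum\mathsf v_{kl}j_kj_l}\Big\langle e^{\sum_kj_k\widehat\Phi_k}\Big\rangle=\frac{\det(1-\gamma\mathcal K)_L}{F(s)}\ }\tag{4.8}$$

*where $\gamma=1$ on $L_0$ and $\gamma=\exp\big(\pm\frac i\pi\sum_kj_k\zeta^{k+\frac12}\ln\zeta\big)-1$ on $L_\pm$.*

By the formula for minors used in section 3.3, the right-hand side equals $\det(1-\gamma\mathcal K^s)_{L_+\cup L_-}$, where

$$\mathcal K^s=\mathcal K+\mathcal K(1-\mathcal K_0)^{-1}\mathcal K\tag{4.9}$$

and the products are taken on $L_0$. Since $\gamma$ vanishes on $L_\pm$ at $j=0$, a $K$-point function is a finite sum of absolutely convergent integrals of products of $\mathcal K^s$, each of dimension at most $K$. With all integrals over $L_+\cup L_-$, the first two connected functions are

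$$\begin{aligned}\mathcal M_k(s)\equiv\lim\langle\widehat\Phi_k\rangle&=\int\vartheta_k(\zeta)\,\mathcal K^s(\zeta,\zeta)\,d\zeta,\\ \lim\big[\langle\widehat\Phi_k\widehat\Phi_l\rangle_C-\mathsf v_{kl}\big]&=-\int\vartheta_k\vartheta_l\,\mathcal K^s(\zeta,\zeta)\,d\zeta-\iint\vartheta_k(\zeta)\vartheta_l(\zeta')\,\mathcal K^s(\zeta,\zeta')^2\,d\zeta\,d\zeta'.\end{aligned}\tag{4.10}$$

The connected functions with $K\ge3$ converge without any subtraction.

## 5 One-point functions

Since $\|\mathcal K_0\|<1$, we may expand the inverse in (4.9):

$$\mathcal M_k=\sum_{p\ge0}\mathcal M_k^{(p)},\qquad\mathcal M_k^{(0)}=\int\vartheta_k\,\mathcal K(\zeta,\zeta)\,d\zeta,\qquad\mathcal M_k^{(p)}=\int\vartheta_k\,\big(\mathcal K\mathcal K_0^{\,p-1}\mathcal K\big)(\zeta,\zeta)\,d\zeta\quad(p\ge1).\tag{5.1}$$

Each term is real. By (4.2), the sum converges geometrically for every real $s$.

### 5.1 Resummation of the genus expansion

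Let $M(\nu)$ be the integral for $\mathcal M^{(0)}_k$ with $\vartheta_k$ replaced by $\mp i\zeta^\nu$. Then $\mathcal M_k^{(0)}=\frac1\pi M'(k+\frac12)$. Put $\rho(x)=\mathrm{Ai}'(x)^2-x\,\mathrm{Ai}(x)^2$. For $\zeta=re^{\pm i\pi/3}$ we have $\mathcal K(\zeta,\zeta)\,d\zeta=-\rho(\omega^{\pm1}s+r)\,dr$, and so

$$M(\nu)=\sum_\pm(\pm i)\,e^{\pm i\pi\nu/3}\,Y_\nu(\omega^{\pm1}s),\qquad Y_\nu(x)=\int_0^\infty r^\nu\rho(x+r)\,dr .$$

We use $\rho'=-\mathrm{Ai}^2$ and the representation $\mathrm{Ai}(x)^2=\frac1{2\sqrt\pi}\int\frac{db}{2\pi i}\,b^{-1/2}e^{b^3/12-bx}$ [18]. Its contour runs from $\infty e^{-i\pi/3}$ to $\infty e^{i\pi/3}$ in the right half-plane. They give

$$Y_\nu(x)=\frac{\Gamma(\nu+1)}{2\sqrt\pi}\int\frac{db}{2\pi i}\,b^{-\nu-\frac52}\,e^{b^3/12-bx}.\tag{5.2}$$

Define, by analytic continuation in $\nu$,

$$Q_\varphi=\frac{\Gamma(\nu+1)}{2\pi^{3/2}}\int_0^{\infty e^{i\varphi}}b^{-\nu-\frac52}\,e^{b^3/12-bs}\,db .$$

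Then $2iY_\nu(s)=Q_{\pi/3}-Q_{-\pi/3}$. After rotating $b$ in (5.2), the two terms of $M(\nu)$ become $\frac12e^{\pm i\pi\nu}(Q_{\pm\pi/3}-Q_{\pm\pi})$. The integrals along the negative axis cancel each other. Hence, for either choice of sign,

$$M(\nu)=\cos(\pi\nu)\,Q_{\pm\pi/3}\mp i\,e^{\mp i\pi\nu}\,Y_\nu(s).\tag{5.3}$$

Expanding $e^{b^3/12}$ and using the reflection formula for $\Gamma$, we find for large $s$

$$\cos(\pi\nu)\,Q_{\pm\pi/3}\sim\frac{\Gamma(\nu+1)}{2\sqrt\pi}\sum_{h\ge0}\frac{(-1/12)^h}{h!}\,\frac{s^{\nu+\frac32-3h}}{\Gamma(\nu+\frac52-3h)}.\tag{5.4}$$

To control the remainder, note that the ray may be turned within $\pi/6<\pm\arg b<\pi/2$. There $\mathrm{Re}\,b^3<0$, so the Taylor remainder of $e^{b^3/12}$ after $n$ terms is at most $|b^3/12|^n/n!$. The relative remainder in (5.4) is therefore at most $C^n(2n)!\,|s|^{-3n}$. This holds uniformly in closed subsectors of $-\pi<\pm\arg s<\pi/3$ and for $\nu$ near $k+\frac12$.

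In the variable $s^{3/2}$ these sectors have opening greater than $\pi$. By Watson's theorem, the left-hand sides of (5.4) are the two lateral Borel sums $\mathcal S_\pm$ of the series. By Cauchy's formula, the same holds for their $\nu$-derivatives.

Applying $\frac1\pi\partial_\nu$ at $\nu=k+\frac12$ to the series gives, with $\psi_0=\Gamma'/\Gamma$,

$$\begin{aligned}\mathcal M_k^{\rm pert}=\frac{\Gamma(k+\frac32)}{2\pi^{3/2}}\Big[&\sum_{3h\le k+2}\frac{(-1/12)^h\,s^{k+2-3h}}{h!\,(k+2-3h)!}\Big(\ln s+\psi_0(k+\tfrac32)-\psi_0(k+3-3h)\Big)\\ &+(-1)^{k+1}\sum_{3h>k+2}\frac{\Gamma(3h-k-2)}{12^h\,h!}\,s^{k+2-3h}\Big].\end{aligned}\tag{5.5}$$

This is the main formula of [5], together with the polynomial terms fixed by (4.4). Doing the same to (5.3), we arrive at the exact one-point function for $s>0$:

$$\boxed{\ \mathcal M_k(s)=\mathcal S_\pm\mathcal M_k^{\rm pert}+\frac{(-1)^{k+1}}\pi\int_0^\infty r^{k+\frac12}(\ln r\mp i\pi)\,\rho(s+r)\,dr+\sum_{p\ge1}\mathcal M_k^{(p)}\ }\tag{5.6}$$

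In particular, the full Borel ambiguity is $(\mathcal S_--\mathcal S_+)\mathcal M_k^{\rm pert}=2i(-1)^kY_{k+1/2}(s)$, and the second term of (5.6) cancels it identically. The cancellation found in [6] at the first two orders is thus exact.

### 5.2 Instanton corrections

In appendix B we show that, for each $p\ge1$ and $s\to\infty$,

$$\mathcal M_k^{(p)}=-\frac{\Gamma(k+\frac12)}{\pi^{3/2}\,k!}\,s^{k+\frac12}\ln s\;\Lambda^p\,\big(1+o(1)\big),\qquad\Lambda=\frac{e^{-\frac43s^{3/2}}}{16\pi s^{3/2}}.\tag{5.7}$$

Hence $p$ counts instantons. The second term of (5.6) also belongs to the one-instanton sector, but it is only $O(\Lambda\,s^{-\frac k2-\frac14}\ln s)$. For $p=1$, (5.7) is the instanton weight $\Lambda$ times the logarithmic correction that [5] derived from Schwinger–Dyson equations. This provides an independent check of (4.8).

## 6 Multi-point functions at arbitrary genus

The interval in (3.11) is at our disposal. For the expansion at large $s$ we move its left end from the wall to the edge of the eigenvalue distribution.

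### 6.1 Shift of the end point

Keep the functions $f_k$ of (4.4), and take $a=N^{-2/3}s$ with $s>0$. Let $\theta_k$ still denote (4.6), and let $g_k=i\theta_{k,+}$. The conjugate of $f_k$ on $[a,4]$ is

$$\theta_k^a(z)=\theta_k(z)+\frac{R(z)}\pi\int_0^a\frac{g_k(y)}{R(y)}\,\frac{dy}{y-z}.\tag{6.1}$$

Indeed, the added term is bounded, removes the jump of $\theta_k$ on $(0,a)$, and changes sign across $(a,4)$.

As a function of $\zeta\in[0,s]$, $g_k$ is Hölder continuous, vanishes at $0$, and is smooth near $s$, uniformly in $N$. The added term is therefore uniformly bounded and converges at fixed $\zeta$. On the right branches it is $O(N^{-2/3}r^{1/2})$. Moreover, $\theta_k^a/\sqrt\xi$ is holomorphic for $|\xi|<s$, so the maximum principle gives $\theta_k^a=O(r^{1/2})$ near the left end. Thus (A) and (B) hold.

The limit of $\theta^a_k$ is $\vartheta_k^s=\frac1\pi\partial_\nu\Theta_\nu\big|_{\nu=k+1/2}$, where

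$$\Theta_\nu=\mp i\zeta^\nu+\frac{\sqrt\xi}\pi\int_0^s\frac{(s-\xi')^\nu}{\sqrt{\xi'}}\,\frac{d\xi'}{\xi-\xi'}\qquad(\pm\mathrm{Im}\,\zeta>0).\tag{6.2}$$

For $0<\xi<s$, only the principal value of the second term remains. This is half of an integral along a loop that starts at $s$ and encloses $[0,s)$. We deform the loop to $|\xi'|=s$ and expand in $\xi/\xi'$. The resulting Beta integrals give

$$\vartheta_k^s=\sum_{d\ge0}c_{k,d}(s)\,\frac{\xi^{d+\frac12}}{\Gamma(d+\frac32)},\qquad c_{k,d}=\frac{(-1)^d}\pi\,\partial_\nu\frac{\Gamma(\nu+1)\,s^{\nu-d-\frac12}}{\Gamma(\nu-d+\frac12)}\bigg|_{\nu=k+\frac12}$$

for $|\xi|<s$. Explicitly,

$$c_{k,d}(s)=\frac{\Gamma(k+\frac32)}\pi\,s^{k-d}\times\begin{cases}\dfrac{(-1)^d}{(k-d)!}\big[\ln s+\psi_0(k+\frac32)-\psi_0(k-d+1)\big]&(d\le k),\\[2mm](-1)^{k+1}(d-k-1)!&(d>k).\end{cases}\tag{6.3}$$

The function $\Theta_\nu$ is $s^\nu$ times a function of $\xi/s$, and $\vartheta_k^s$ grows more slowly than $|\xi|^{k+1}$ on the complex rays. Hence, for $D>k$ and $s\ge2$,

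$$\Big|\vartheta_k^s-\sum_{d<D}c_{k,d}\,\frac{\xi^{d+\frac12}}{\Gamma(d+\frac32)}\Big|\le C\,s^{k-D}\ln s\;|\xi|^{D+\frac12}\tag{6.4}$$

on those rays and on $0<\xi<s$, with $C$ independent of $s$.

In the variable $\xi$, the contour $s+L$ and the kernel $\mathcal K$ do not depend on $s$, and the wall occupies $\xi>s$. Let $\mathcal T(t)$ be the determinant on this contour without the wall. That is, we take $\gamma=1-e^\theta$ on the whole real ray and $\gamma=e^{-\theta}-1$ on the other two, with $\theta=\sum_{d<D}t_d\,\xi^{d+\frac12}/\Gamma(d+\frac32)$.

We compare the two determinants by the Hadamard estimate of section 4.1. Terms with a point in $\xi>s$ are exponentially small by (4.2). The other terms are multilinear in the $\vartheta_k^s$, and (6.4) applies to each factor. The coefficient of $j_{k_1}\cdots j_{k_K}$ therefore agrees with that of $\mathcal T$ at $t_d=\sum_kj_kc_{k,d}$, up to $O\big(s^{\sum k_i-D}(\ln s)^K\big)$. The same estimate follows for the logarithms of the determinants.

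### 6.2 Intersection numbers

To evaluate $\mathcal T$ we use a known property of the Gaussian model with support $[-2,2]$ [19, 20, 21]. Write its connected $K$-point function of $\mathrm{tr}\,(x_i-M)^{-1}$ as $\sum_hN^{2-2h-K}W_{h,K}$. For $2h-2+K>0$, the function $W_{h,K}\prod_i\sqrt{x_i^2-4}$ is a linear combination of products $\prod_i(x_i\mp2)^{-d_i-1}$. The signs are independent, $d_i\ge0$, and $\sum d_i\le3h-3+K$. When all poles are at $+2$ and $\sum d_i=3h-3+K$, the coefficient is

$$2^{h-1}\,\langle\tau_{d_1}\cdots\tau_{d_K}\rangle_h\prod_i\frac{2\,\Gamma(d_i+\frac32)}{\sqrt\pi}.\tag{6.5}$$

Here $\langle\tau_{d_1}\cdots\tau_{d_K}\rangle_h$ are the Witten–Kontsevich intersection numbers.

We apply (3.11) without the wall, with $\mu^2=2$, $I=[0,4]$ and $x=2-y$. As the observable coupled to $t_d$ we take the polynomial part of

$$N^{\frac{2d+1}3}\,\sqrt{x^2-4}\ \frac{(x-2)^d}{2\,\Gamma(d+\frac32)}\Big(\frac{x+2}4\Big)^{d+1}.$$

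By properties 1 and 2, this expression is the conjugate of its polynomial part. It satisfies (A) and (B), with limit $\xi^{d+\frac12}/\Gamma(d+\frac32)$. For $K\ge2$, the derivatives of $\ln\mathcal T$ are thus limits of connected Gaussian correlators of polynomials, with the planar term removed when $K=2$.

Each such correlator is a finite sum over $h$ of contour integrals of $W_{h,K}$. In these integrals a polynomial may be replaced by its conjugate, since the two differ by $O(1/x)$. Taking residues, we see that genus $h$ contributes only if $3h-3+K\ge\sum d_i$. It then carries the factor $N^{-\frac23(3h-3+K-\sum d_i)}$. In the case of equality only the term (6.5) contributes, because the zero at $x=-2$ has higher order than that at $x=2$. Therefore

$$\partial_{t_{d_1}}\cdots\partial_{t_{d_K}}\ln\mathcal T\,\big|_{t=0}=2^{h-1}\pi^{-K/2}\,\langle\tau_{d_1}\cdots\tau_{d_K}\rangle_h\qquad\Big(\sum_id_i=3h-3+K\Big).\tag{6.6}$$

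The derivative vanishes if no integer $h\ge0$ satisfies the condition.

### 6.3 Final result

The shift of the end point also changes $\mathsf v$, which affects $K=2$. Write $\theta^a=Rv$. The uniqueness argument of section 3.1 gives $\partial_a\theta^a=-v(a)R(z)/(2(z-a))$. Integrating by parts and using (3.1), we get

$$\partial_a\mathsf v=-\frac{v(a)}{4\pi}\int_a^4\sqrt{\frac{4-y}{y-a}}\;f'(y)\,dy=-\frac{4-a}8\,v(a)^2 .$$

For $f=f_k$ and $a=N^{-2/3}s'$, the coefficient of $\sqrt{s'-\zeta}$ in $\theta_k^a$ is $-N^{-1/3}\sqrt{4-a}\;v(a)$. It tends to $2c_{k,0}(s')/\sqrt\pi$. By (6.1) and the maximum principle on $|s'-\zeta|=s'/2$, it is $O(1+|\ln s'|)$ uniformly in $N$ for $0<s'\le s$. The change of $\mathsf v_{kl}$ therefore converges to

$$\Delta_{kl}(s)=-\frac1{2\pi}\int_0^sc_{k,0}(s')\,c_{l,0}(s')\,ds'.\tag{6.7}$$

Since $D$ was arbitrary, we conclude that for every $K\ge2$ the exact correlation function has the asymptotic expansion

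$$\boxed{\begin{aligned}&\lim_{N\to\infty}\Big[\big\langle\widehat\Phi_{k_1}\cdots\widehat\Phi_{k_K}\big\rangle_C-\delta_{K,2}\,\mathsf v_{k_1k_2}\Big]\\&\qquad\sim\ \delta_{K,2}\,\Delta_{k_1k_2}(s)+\sum_{h\ge0}2^{h-1}\!\!\sum_{\sum d_i=3h-3+K}\!\!\langle\tau_{d_1}\cdots\tau_{d_K}\rangle_h\prod_{i=1}^K\frac{c_{k_i,d_i}(s)}{\sqrt\pi}\end{aligned}}\tag{6.8}$$

as $s\to\infty$. For example, with $\mathcal L=\ln(s/4)+2$,

$$\lim\langle\widehat\Phi_0^{\,3}\rangle_C\sim\frac{\mathcal L^3}{16\pi^3}-\frac{3\mathcal L^2-6\mathcal L+1}{96\pi^3s^3}+\cdots .$$

The genus $h$ term of (6.8) is $s^{\sum k_i+3-K-3h}$ times a polynomial in $\ln s$. At $h=0$ it has the $(\ln s)^K$ behavior found in [1]. By (6.3), this power of the logarithm can occur only for $3h\le\sum k_i+3-K$. At higher genus the power is at most $K-1$.

## 7 Discussions

We have shown that the correlation functions of the non-supersymmetric operators exist nonperturbatively in the double scaling limit, and we have expressed all of them by the determinant (4.8). The single mixing (4.4) works for any number of insertions, at every genus and at every instanton number. Unlike the mixing of [1, 5], it contains even operators of degree higher than $2k+1$, and its coefficients involve $\ln N$. It removes the terms proportional to $\ln N$ that were set aside there as less singular. Adding a constant to $\kappa_k$ is a finite renormalization, which shifts the logarithms in (4.7) and (6.3) by a constant.

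The real ray in (4.8) carries the eigenvalue instantons. The complex rays carry the inverse weight $1/w_0$, which suggests a relation to the anti-eigenvalues of [22]. It would be interesting to identify both in the type IIA theory.

Our results concern the filling fraction $(1,0)$. We have treated the sources as formal variables, so a finite condensate of Ramond-Ramond operators is not covered. The identification with a Borel sum has been proved for the one-point series, while (6.8) has been proved as an asymptotic expansion. A worldsheet derivation of (6.8) would test the correspondence of [1, 2] beyond the tree level.

## Appendix A Estimates of the kernel

Put $x=\mu^2-z$. The Fourier representation of the Hermite polynomials gives

$$\chi_n=(-1)^n\,\frac{(2\pi N)^{1/4}N^{(n+1)/2}}{\sqrt{n!}}\int\frac{dv}{2\pi i}\;v^n\,e^{N(v^2/2-vx+x^2/4)}.\tag{A.1}$$

For real $z$ the contour is the imaginary axis. The Cauchy transform keeps half of the frequencies, so for $\pm\mathrm{Im}\,z>0$ the contour runs from $0$ to $\pm i\infty$. Each of the three integrals is entire in $z$.

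Set $x=2+N^{-2/3}\xi$, $v=1+N^{-1/3}u$ and $\chi_N=(-1)^NN^{1/6}A_N(\xi)$. By Stirling's formula,

$$A_N(\xi)=\varepsilon_N\,e^{N^{-1/3}\xi^2/4}\int\frac{du}{2\pi i}\,e^{N\varphi(v)-u\xi},\qquad\varphi(v)=\ln v+\frac{v^2}2-2v+\frac32,\tag{A.2}$$

with constants $\varepsilon_N\to1$. Integration by parts in (A.1) gives $-\chi_{N-1}=(N^{-1}\partial_x+x/2)\chi_N$. Hence

$$N^{-2/3}\mathsf K=\frac{A_N(\xi)A_N'(\xi')-A_N'(\xi)A_N(\xi')}{\xi-\xi'}-\frac12N^{-1/3}A_N(\xi)A_N(\xi').\tag{A.3}$$

On the left half of $\Sigma_+$ we have $\xi=\xi_0-re^{i\pi/3}$ with $\xi_0=s-\sigma$. More generally, let $\xi_0$ range over a compact subset of $\mathbb C$. Then $\mathrm{Re}\,\xi^2\le C$. We choose the $u$-contour to consist of the segment $[-N^{1/3},-1]$, the unit arc from $-1$ to $e^{i\pi/3}$ in the upper half-plane, and the ray $e^{i\pi/3}[1,\infty)$. On this contour,

$$-\mathrm{Re}(u\xi)\le C|u|-\frac r2,\qquad N\,\mathrm{Re}\,\varphi\le C-\frac{|u|^2}{12}.$$

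The second inequality follows from $\varphi'=(v-1)^2/v$. On the segment this gives $\varphi\le-|v-1|^3/3$, and on the ray it gives $\mathrm{Re}\,\varphi\le-|v-1|^3/(6+6|v-1|)$.

Therefore $|A_N|\le Ce^{-r/2}$. By Cauchy's estimate, the same bound holds for $A_N'$ and $A_N''$. Since $N\varphi\to u^3/3$, dominated convergence gives $A_N\to-\omega\,\mathrm{Ai}(\omega\xi)$ locally uniformly. The lower branch is treated by the conjugate contour.

The function on the real axis is the difference of the upper and lower ones, so it converges to $\mathrm{Ai}$. It decays as $\xi\to\infty$ and satisfies

$$A_N''=\big(\xi+\tfrac14N^{-2/3}\xi^2-\tfrac12N^{-1/3}\big)A_N .$$

The coefficient exceeds one for $\xi\ge2$. Hence $|A_N(\xi)|\le|A_N(2)|\,e^{2-\xi}$ there, and $A_N$, $A_N'$, $A_N''$ are again $O(e^{-r/2})$.

These facts and (A.3) prove (4.1). They also bound (A.3) by $Ce^{-(r+r')/2}$ for two points on the same branch. For points on different branches at the left end, there is an additional factor $1+1/(r+r')$. Then (4.2) follows from

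$$\frac1{r+r'}\le r^{-1/2}\,r'^{-1/2},\qquad\frac1{r+r'}\le r^{-5/8}\,r'^{-3/8}.$$

The right end is treated by the symmetry $x\to-x$.

Finally, let $z$ and $z'$ belong to different ends. If $|z-z'|\ge1$, we use $|\chi_N|,|\chi_{N-1}|\le CN^{1/6}e^{-r/3}$ in (3.2). Otherwise both points lie near the same apex of $\Sigma$, where the singularity of (3.2) is removable. The mean value estimate then costs a power of $N$. This is absorbed by the exponentials, because $r,r'\ge N^{2/3}$ there.

## Appendix B Instanton terms at large $s$

We have $\mathcal M_k^{(p)}=\mathrm{Tr}(\mathcal K_0^{\,p-1}X)$, where

$$X=\int_{L_+\cup L_-}\vartheta_k(\zeta)\;\mathcal K(\zeta,\cdot)\otimes\mathcal K(\zeta,\cdot)\,d\zeta$$

acts on $L^2(s,\infty)$. Let $\mathbf e=\mathrm{Ai}/\sqrt{\rho(s)}$, which is a unit vector in this space. By the Airy asymptotics, $\mathbf e(x)$ is concentrated at $x-s=O(s^{-1/2})$, and $\rho(s)=2\sqrt s\,\Lambda\,(1+o(1))$.

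For $x\ge s$ and $r\ge0$ we have $\mathrm{Ai}(x+r)\le e^{-r\sqrt s}\mathrm{Ai}(x)$, with asymptotic equality when $r$ and $x-s$ are $O(s^{-1/2})$. From $\mathcal K_0=\int_0^\infty\mathrm{Ai}(\cdot+r)\otimes\mathrm{Ai}(\cdot+r)\,dr$ we therefore get, in trace norm,

$$\mathcal K_0=\Lambda\,\big(\mathbf e\otimes\mathbf e+o(1)\big).\tag{B.1}$$

In $X$ we deform $L_\pm$ into $[0,s]\cup(s+L_\pm)$. On the shifted rays $|x-\xi|\ge s$, so they contribute $O\big(\rho(s)\,s^{k-\frac12}\ln s\big)$ in trace norm.

On $[0,s]$ we use $A=\pm\frac12(\mathrm{Ai}\mp i\,\mathrm{Bi})$. Let $u_A$ and $u_B$ be the vectors $\mathcal K(\zeta,\cdot)$ with $A(\xi)$ replaced by $\mathrm{Ai}(\xi)$ and $\mathrm{Bi}(\xi)$, respectively. The two segments together contribute

$$-\frac1{2\pi}\int_0^s\zeta^{k+\frac12}\ln\zeta\;\big(u_A\otimes u_B+u_B\otimes u_A\big)\,d\zeta .$$

At fixed $\zeta/s\in(0,1)$, the Airy asymptotics give

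$$u_A=\frac{\mathrm{Ai}(\xi)\sqrt{\rho(s)}}{\sqrt s+\sqrt\xi}\,\big(\mathbf e+o(1)\big),\qquad u_B=\frac{\mathrm{Bi}(\xi)\sqrt{\rho(s)}}{\sqrt s-\sqrt\xi}\,\big(\mathbf e+o(1)\big).$$

Uniformly on the segment, the formula $u_A=\int_0^\infty\mathrm{Ai}(\xi+r)\mathrm{Ai}(\cdot+r)\,dr$ and the inequality $|x-\xi|\ge\zeta$ give

$$\|u_A\|\le\mathrm{Ai}(\xi)\sqrt{\rho(s)/s},\qquad\|u_B\|\le C\,\mathrm{Bi}(\xi)\sqrt{s\rho(s)}\,/\zeta,$$

with $C$ independent of $s$. The product $\mathrm{Ai}(\xi)\mathrm{Bi}(\xi)$ is bounded by $C\xi^{-1/2}$ and is asymptotic to $1/(2\pi\sqrt\xi)$. Dominated convergence in $\zeta/s$ now yields

$$X=-\frac{\rho(s)}{2\pi^2}\,\frac{\sqrt\pi\;\Gamma(k+\frac12)}{k!}\,s^k\ln s\;\big(\mathbf e\otimes\mathbf e+o(1)\big)\tag{B.2}$$

in trace norm. Equations (B.1) and (B.2) prove (5.7).
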